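# Exact efficiency thresholds for Einstein-Podolsky-Rosen steering of NOON states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much loss the Einstein-Podolsky-Rosen (EPR) steering of a NOON state can tolerate when it is tested by photon counting and homodyne detection. We derive an inequality that uses one on-off detector and two quadratures at the untrusted site, without postselection. With efficiency $\eta$ on both modes, it is violated for every photon number $N$ once $\eta>1/2$. Earlier number-quadrature inequalities for general $N$ need $\eta>0.92$, and more as $N$ grows. Local hidden state models show that no three measurements of any kind do better. If all homodyne phases are allowed, the threshold remains exactly $1/2$ for every odd $N$. It is strictly lower for every even $N$, and equals $0.441\ldots$ for $N=2$. We also show that, as $N\to\infty$, the threshold tends to $1$ for homodyne detection alone, and to $1/2$ for a two-setting Bell test with general measurements.

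## I. Introduction

Superpositions of states that differ by many quanta are easily damaged by loss. A standard example is the NOON state

$$|\psi\rangle=\tfrac1{\sqrt2}\{|N\rangle|0\rangle+|0\rangle|N\rangle\},\tag{1}$$

whose coherence falls as $\eta^N$ when each mode is transmitted with efficiency $\eta$. One might therefore expect its nonlocality to be observable only at efficiencies that approach unity as $N$ grows.

Teh, Rosales-Zárate, Opanchuk and Reid [1] examined this question for EPR steering [2], using number and quadrature measurements. Their inequalities require $\eta>0.92$ for $N=1$ and at least $0.94$ for $N=2,3$, and the requirement rises with $N$. We show that this trend is a property of those inequalities, and we find the true thresholds for the same detectors and loss model.

The case $N=1$ has received most attention. Jones and Wiseman [3] combined photon counting with homodyne detection, and obtained separate necessary and sufficient conditions. In the present loss model their inequality is violated for $\eta>4/(4+\pi)\approx0.56$, using infinitely many phases. Single-photon steering was later observed [4]. For $N>1$, Refs. [5–7] treat the pure state or its mixture with the vacuum, which omits the partial loss of photons.

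Other results concern wider classes of measurement. Displaced on-off detection can remain incompatible under arbitrarily high loss [8]. An entangled two-qubit state with a pure conditional state is always steerable [9]. Applied to the levels $|0\rangle$ and $|N\rangle$, this gives steering at any $\eta>0$, provided one may make arbitrarily many projections onto their superpositions. These results do not give the threshold for a fixed number of settings at general $N$, or for counting and homodyne detection.

***Summary of paper:*** Section II gives our inequality, and Section III applies it to the lossy state. Sections IV–VI construct matching local hidden state (LHS) models. For equal efficiencies the thresholds are as follows.

| Measurements at the untrusted site | Threshold efficiency |
|---|---|
| On-off and one quadrature, or any two measurements | $1/(1+2^{-1/N})$ |
| On-off and two quadratures, or any three measurements | $1/2$ |
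| Number and all quadratures, $N$ odd | $1/2$ |
| Number and all quadratures, $N=2$ | $0.441\ldots$ |
| Number and all quadratures, $N$ even | strictly between $\frac12-\frac3{4N}$ and $\frac12$ |
| Quadratures only | $1-O(\ln N/N)$ |

The result for odd $N$ rests on a property of Hermite polynomials, stated as Lemma (2), that we have not found in the literature. Section VII concerns measurement, and Section VIII discusses homodyne detection alone and Bell nonlocality.

## II. An EPR steering inequality

Alice holds mode $a$ and is not trusted. Bob holds mode $b$. An LHS model [2] expresses Bob's unnormalised state, given Alice's setting $j$ and outcome $o$, as

$$\sigma_{o|j}=\int d\lambda\,P(\lambda)\,P(o|j,\lambda)\,\rho_\lambda .\tag{2}$$

Steering is the failure of all such models.

Let Alice have one setting with outcomes "on" and "off", and $m$ settings with real outcomes $x_0,\dots,x_{m-1}$. For a real function $g$, define

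$$C=\sum_{j=0}^{m-1}i^{\,j}\big\langle g(x_j)\,|N\rangle\langle0|\big\rangle,\qquad 
\Gamma_n=\sum_{j=0}^{m-1}\big\langle g(x_j)^2\,|n\rangle\langle n|\big\rangle,\tag{3}$$

where the operators act on mode $b$.

***Result (1): The steering inequality.*** Suppose that $m\le2$, or that $m=4$ and $g\ge0$. Every LHS model satisfies

$$|C|\le\sqrt{\Pr(\text{off},n_b=0)\,\Gamma_N}+\sqrt{\Pr(\text{on},n_b=N)\,\Gamma_0}.\tag{4}$$

The proof is in Appendix A. Combining outcomes into a complex variable follows Ref. [10], and conditioning on a click follows Ref. [3]. The advantage over a number variance is that the probabilities in (4) are insensitive to partial loss. The first requires all $N$ photons to be lost.

## III. Steering of the NOON state with losses

As in Ref. [1], the modes pass through beam splitters with transmissions $\eta_a,\eta_b\in(0,1]$ before ideal detection. A relative phase in (1) can be absorbed into mode $b$. The detected state is

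$$\rho=\tfrac12\Big\{\beta_a\otimes|0\rangle\langle0|+|0\rangle\langle0|\otimes\beta_b+(\eta_a\eta_b)^{N/2}\big(|N,0\rangle\langle0,N|+\text{h.c.}\big)\Big\},\tag{5}$$

where $\beta_a=\sum_k\binom Nk\eta_a^k(1-\eta_a)^{N-k}|k\rangle\langle k|$, and similarly for $\beta_b$. We put

$$\epsilon_{a,b}=(1-\eta_{a,b})^N,\qquad t=\frac{1-\eta_a}{\eta_a},\qquad K=\frac{\epsilon_a+\epsilon_b}{\eta_a^N}.\tag{6}$$

For equal efficiencies $K=2t^N$.

The quadrature $\hat X_\theta=\hat ae^{-i\theta}+\hat a^\dagger e^{i\theta}$ has vacuum density $\gamma(x)=e^{-x^2/2}/\sqrt{2\pi}$. Its eigenstates satisfy $\langle k|x_\theta\rangle=e^{ik\theta}\sqrt{\gamma(x)}\,h_k(x)$, where $h_k=He_k/\sqrt{k!}$ are the orthonormal Hermite polynomials. We write $h=h_N$, and $X$ denotes a standard Gaussian variable.

Let "off" mean $n_a=0$, and let $x_j$ be the outcome of $\hat X_\theta$ at $\theta=j\pi/2N$. Equation (5) gives

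$$C=\tfrac m2(\eta_a\eta_b)^{N/2}\,\mathbb E[g(X)h(X)],\qquad \Gamma_N=\tfrac m2\eta_b^N\,\mathbb E[g(X)^2],$$

$$\Pr(\text{off},n_b=0)=\tfrac12(\epsilon_a+\epsilon_b),\qquad \Pr(\text{on},n_b=N)=0 .$$

Inequality (4) is therefore violated exactly when

$$K<m\,\frac{(\mathbb E[gh])^2}{\mathbb E[g^2]}.\tag{7}$$

With $g=h$ and $m=1$ or $2$, this is $K<m$. With $g=h_+\equiv\max(h,0)$ and $m=4$, it is

$$K<\kappa_N\equiv4\,\mathbb E[h_+(X)^2].\tag{8}$$

The next two results state when these conditions are also necessary.

***Result (2): Two and three settings.*** Let $m=1$ or $2$. Alice can steer Bob with some choice of $m+1$ measurements if and only if

$$m\,\eta_a^N>(1-\eta_a)^N+(1-\eta_b)^N .\tag{9}$$

When (9) holds, an on-off detector and $m$ quadratures suffice. For $m=2$ and equal efficiencies, (9) is $\eta>1/2$ for every $N$.

***Result (3): All homodyne phases.*** Let Alice measure photon number and quadratures at arbitrarily many phases.

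(a) If $N=1$, or if $N$ is odd and $\eta_a\le1/2$, she can steer Bob if and only if $K<2$. For equal efficiencies the threshold is thus exactly $1/2$ for every odd $N$.

(b) If $N=2$, she can steer Bob if and only if

$$K<\kappa_2=8\Big[\gamma(1)+\int_1^\infty\gamma\,dx\Big]=3.205\ldots$$

For equal efficiencies this is $\eta>1/(1+\sqrt{\kappa_2/2})=0.441\ldots$

(c) For every even $N$ we have $\kappa_N>2$, and she can steer Bob if $K<\kappa_N$. For no $N$ can she do so if $K\ge40$.

In each case steering follows from (7) or (8). The main work is to construct the LHS models.

## IV. Local hidden state models

For a general measurement $E(do)$ on mode $a$, define

$$\mu(do)=\langle0|E(do)|0\rangle,\qquad c(o)\,\mu(do)=\langle0|E(do)|N\rangle .$$

Positivity of $E$ gives $|c|^2\mu(do)\le\langle N|E(do)|N\rangle$. Under $\mu$, the variable $c$ therefore has mean $0$ and second moment at most $1$. For homodyne detection, $\mu(dx)=\gamma\,dx$ and $c(x)=e^{-iN\theta}h(x)$. We also need

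$$D(x)=\sum_{k=1}^{N-1}\binom Nk t^{N-k}h_k(x)^2 .\tag{10}$$

***Lemma (1).*** Let $w$ be a complex random variable with finite variance. Suppose that, for each of Alice's settings, an outcome $o$ with distribution $\mu$ can be generated from $w$ so that

$$\mathbb E[w|o]=c(o),\qquad \operatorname{Var}(w|o)\le K.\tag{11}$$

For a homodyne setting, the variance bound may be relaxed to $K+D(x)$. Then an LHS model exists for these settings.

The proof is in Appendix B. For a number measurement, $\mu$ is concentrated on $n_a=0$, so (11) says only that $\mathbb Ew=0$ and $\mathbb E|w|^2\le K$. If $w$ is rotation invariant, all homodyne phases are equivalent, and it suffices to treat $\theta=0$.

To prove Result (2), take any $m+1$ measurements. Draw their outcomes $o_j$ independently from the distributions $\mu_j$, and put $w=\sum_jc_j(o_j)$. Then $\mathbb E[w|o_j]=c_j(o_j)$ and $\operatorname{Var}(w|o_j)\le m$. Hence there is no steering when $K\ge m$. This is a version of the symmetric-extension argument [8,11].

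That construction weakens with each added setting, so Result (3) needs a different choice of $w$.

## V. Special cases $N=1$ and $N=2$

For $N=1$, take $w=u+iv$ with $u$ and $v$ independent standard Gaussians, and let Alice announce $x=u$. Then $\mathbb E|w|^2=2$ and $\operatorname{Var}(w|x)=1$. This proves Result (3a) for $N=1$.

For $N=2$, the distribution of $h(X)=(X^2-1)/\sqrt2$ is skewed. Phases $\theta$ and $\theta+\pi/2$ then probe opposite tails of $w$, which is why four phases improve on two. Appendix C constructs a rotation-invariant $w$ whose real part has the positive tail of $h(X)$ on both sides. It has $\mathbb E|w|^2=\kappa_2$ and proves Result (3b).

## VI. Higher $N$

For odd $N$ we need $\mathbb E|w|^2=2$, the least value compatible with two quadratures. Each real projection of $w$ must then have exactly the distribution of $h(X)$. Such a variable exists.

***Lemma (2).*** For every odd $N$ there is a rotation-invariant complex random variable $w$ such that $\operatorname{Re}w$ has the distribution of $h_N(X)$.

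The proof is in Appendix D. Given $w$, Alice draws $x$ from the distribution of $X$ conditioned on $h(X)=\operatorname{Re}w$. Then $x$ is standard Gaussian, $\mathbb E[w|x]=h(x)$ and $\mathbb E|w|^2=2$. Appendix E shows that

$$\operatorname{Var}(w|x)\le2+D(x)\qquad(t\ge1).\tag{12}$$

Lemma (1) now gives Result (3a).

Result (3c) is proved in Appendix F. For even $N$ and equal efficiencies, it places the threshold below $1/2$ and no lower than $1/(1+20^{1/N})$, which exceeds $\frac12-\frac3{4N}$.

## VII. Measurement

Alice needs no photon-number resolution. Bob needs only the matrix elements of his state on $|0\rangle$ and $|N\rangle$. These are averages of known bounded pattern functions of phase-randomised homodyne data [12], for any $N$. Alice's function $g$ can also be made bounded, since a strict violation survives truncation at a sufficiently high level.

For $m=2$, $g=h$ and equal efficiencies, inequality (4) reads

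$$\eta^N\le[\eta(1-\eta)]^{N/2}.$$

At $\eta=0.6$ the two sides are $0.36$ and $0.24$ for $N=2$, and $0.216$ and $0.118$ for $N=3$. The margin shrinks exponentially with $N$. This is unavoidable, because (5) is within trace distance $\eta^N/2$ of a separable state.

Result (1) makes no assumption about Alice's devices, so unequal detector efficiencies open no loophole. Let her overall counting and homodyne efficiencies be $\eta_c$ and $\eta_h$, and let phase noise multiply the coherence by $V$. The calculation of Section III then gives steering whenever

$$2V^2\eta_h^N>(1-\eta_c)^N+(1-\eta_b)^N.$$

Dark counts contribute to the second term of (4), which is measured along with the others. Any violation also certifies coherence between $n_b=0$ and $n_b=N$, since $C$ involves no other matrix element.

## VIII. Discussion

The number measurement is essential at large $N$. Gaussian measurements cannot steer any state when $\eta_a\le1/2$ [13], but for NOON states homodyne detection fails much earlier.

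***Result (4): Homodyne detection alone.*** Let $N\ge3$ and $\ell=\lceil\ln(72\sqrt{2N})\rceil$. If $1-\eta_a\ge e(\ell+1)/N$, Alice cannot steer Bob using quadratures alone, even when $\eta_b=1$.

The proof is in Appendix F.

The on-off measurement is also useful for Bell nonlocality. Bell tests of NOON states with displacement and on-off detection were recently analysed by Wildfeuer [14]. Scala and Lupo [15] allowed measurements that mix $|0\rangle$ and $|N\rangle$, and used the state $(|0,0\rangle+|N,N\rangle)/\sqrt2$. They reached $\eta>(\sqrt5-1)/2$ and asked whether the gap to $1/2$ can be closed. Under pure loss, NOON states close it with measurements of the same type.

***Result (5): Bell nonlocality.*** For equal efficiencies, the threshold for a two-setting Bell violation by (5) lies between $1/(1+2^{-1/N})$ and $1/(1+7.5^{-1/N})$.

The lower bound follows from Result (2), because an LHS model is a local model. For the upper bound, each party either measures on/off or projects onto $|f\rangle=(\sqrt3|0\rangle+|N\rangle)/2$. Following Eberhard and Hardy, we use the Clauser-Horne inequality [16] in the form

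$$\Pr(f,f)-\Pr(f,\text{off})-\Pr(\text{off},f)-\Pr(\text{on},\text{on})\le0 .$$

Put $\epsilon=(1-\eta)^N$ and $q=\langle f|\beta_a|f\rangle=(3\epsilon+\eta^N)/4$. The four probabilities are $\frac34q+\frac3{16}\eta^N$, $\frac12q+\frac38\epsilon$, $\frac12q+\frac38\epsilon$ and $0$. The left side equals $(\eta^N-7.5\,\epsilon)/8$, which proves the result.

For $N=5$, an efficiency of $0.60$ already suffices. Unlike the steering test, this Bell test requires a projection onto a superposition of number states.

## IX. Conclusion

Loss reduces the size of the steering signal of a NOON state exponentially in $N$, but it does not raise the efficiency threshold. An on-off detector and two quadratures reveal steering whenever $\eta>1/2$. For odd $N$, no further number or quadrature settings improve on this. Two all-phase cases are only bounded here, through Result (3c): even $N\ge4$, and odd $N\ge3$ with $\eta_a>1/2$ and $K\ge2$, which requires unequal losses.

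## Appendix A: Proof of Result (1)

We may take the hidden states to be pure and include Alice's outcomes in $\lambda$. Let $\psi_0$ and $\psi_N$ be the amplitudes of the hidden state on $|0\rangle$ and $|N\rangle$, and let $G=\sum_ji^jg(x_j)$.

For $m\le2$ we have $|G|^2=\sum_jg(x_j)^2$. For $m=4$ and $g\ge0$,

$$|G|^2=[g(x_0)-g(x_2)]^2+[g(x_1)-g(x_3)]^2\le\sum_jg(x_j)^2 .$$

Splitting the average according to the on-off outcome gives

$$C=\mathbb E\big[(1_{\rm off}\psi_0)(G\bar\psi_N)\big]+\mathbb E\big[(1_{\rm on}\bar\psi_N)(G\psi_0)\big].$$

The Cauchy-Schwarz inequality, applied to each term, gives (4). $\square$

## Appendix B: Proof of Lemma (1)

Let $\beta_b'$ be the part of $\beta_b$ on the levels $0<k<N$. From (5), Bob's conditional state is given by

$$2\sigma(do)=\big\{\operatorname{Tr}[E(do)\beta_a]+\epsilon_b\,\mu(do)\big\}|0\rangle\langle0|
+\Big\{\eta_b^N|N\rangle\langle N|+(\eta_a\eta_b)^{N/2}\big(c\,|0\rangle\langle N|+\text{h.c.}\big)+\beta_b'\Big\}\mu(do).$$

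Associate with $w$ the unnormalised hidden state

$$\rho_w=\tfrac12\big(|\chi_w\rangle\langle\chi_w|+\beta_b'\big),\qquad|\chi_w\rangle=\eta_a^{N/2}w|0\rangle+\eta_b^{N/2}|N\rangle .$$

Since $\mathbb E[w|o]=c(o)$, we have

$$\sigma(do)-\mathbb E[\rho_w|o]\,\mu(do)=\tfrac12r(do)\,|0\rangle\langle0|,$$

where

$$r(do)=\operatorname{Tr}[E(do)\beta_a]+\big\{\epsilon_b-\eta_a^N|c|^2-\eta_a^N\operatorname{Var}(w|o)\big\}\mu(do).$$

In general, $\operatorname{Tr}[E(do)\beta_a]\ge(\epsilon_a+\eta_a^N|c|^2)\mu(do)$. For homodyne detection it equals $\{\epsilon_a+\eta_a^N(h^2+D)\}\mu(dx)$. The variance hypotheses therefore give $r\ge0$.

The total mass of $r$ is $1+\epsilon_b-\eta_a^N\mathbb E|w|^2$, which is independent of the setting. One further hidden state, the vacuum, thus supplies the remainder, with Alice's response proportional to $r$. Absorbing the traces of the hidden states into their weights gives (2). $\square$

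## Appendix C: The model for $N=2$

We first record an identity. If $w=u+iv$ is rotation invariant, the generator $u\partial_v-v\partial_u$ applied to $vF(u)$ has mean zero. Hence, for smooth test functions $F$,

$$\mathbb E[v^2F'(u)]=\mathbb E[uF(u)].\tag{C1}$$

Let $u$ be symmetric, with $\Pr(u>s)=\Pr(h(X)>s)$ for $s\ge0$. The remaining probability, $1-2\Pr(|X|>1)>0$, is placed at $u=0$. At $s=h(x)$ with $x>1$, the density of $u$ is $\sqrt2\,\gamma(x)/x$, which decreases in $s$.

Thus $u$ is a mixture of centred uniform distributions. Each of these is one coordinate of a uniform point on a sphere in three dimensions. Taking two coordinates gives a rotation-invariant $w=u+iv$, with

$$\mathbb E|w|^2=4\,\mathbb Eh_+^2=\kappa_2 .$$

The value in Result (3b) follows from $\int_1^\infty(x^2-1)^2\gamma\,dx=2\gamma(1)+2\int_1^\infty\gamma\,dx$. Suppose now that $K\ge\kappa_2$.

If $u>0$, Alice announces one of the two solutions of $h(x)=u$ at random, so $|x|>1$. Then $\mathbb E[w|x]=h(x)$, and (C1) gives

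$$\operatorname{Var}(w|x)=\frac{h'(|x|)}{\gamma(x)}\int_{|x|}^\infty h\gamma\,dx'=x^2 .$$

The condition $K\ge\kappa_2$ forces $\eta_a<2/3$, and so $x^2\le2tx^2=D(x)$.

If $u\le0$, she announces $x\in[-1,1]$. Let $\bar h=\mathbb E[h\,|\,h>0]=1.078\ldots$, which exceeds $|h|$ on this interval. For $u<0$ she draws $x$ with density proportional to $\gamma|h|/\bar h$. For $u=0$, where $w=0$, she uses $\gamma(1-|h|/\bar h)$. Since $\mathbb Eh=0$, these two weights integrate to $\Pr(u<0)$ and $\Pr(u=0)$. Hence $x$ is Gaussian and $\mathbb E[w|x]=h(x)$.

Using $\mathbb Eh_+=\sqrt2\gamma(1)$ and $\mathbb E[|w|^2;u<0]=\kappa_2/2$, we find

$$\operatorname{Var}(w|x)=\frac{\kappa_2}{4\gamma(1)}(1-x^2)-\frac{(1-x^2)^2}2<2.82<K .$$

Lemma (1) applies. $\square$

## Appendix D: Proof of Lemma (2)

The case $N=1$ was treated in Section V, so let $N\ge3$ be odd. We use the standard relations [17]

$$h'=\sqrt N\,h_{N-1},\qquad h''=xh'-Nh,\qquad(\gamma h')'=-N\gamma h.$$

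Sonine's function $S_k=h_k^2+h_{k-1}^2$ satisfies $S_k'=2xh_{k-1}^2$, and so increases with $|x|$. Its value at the origin is $S_k(0)=4^{-n}\binom{2n}n$, where $n=\lfloor k/2\rfloor$. This is at least $1/\sqrt{2k}$, and at most $1/\sqrt{\pi n}$ when $n\ge1$. We write $S=S_N$.

Let $0=z_0<z_1<\cdots$ be the nonnegative zeros of $h$. Let $R_{k+1}$ be the maximum of $|h|$ between $z_k$ and $z_{k+1}$, with the value $\infty$ after the last zero, and put $R_0=0$. The $R_k$ increase, because $S=h^2$ at critical points.

### 1. Reduction to a monotonicity statement

Define

$$I(R)=2\int_{x>0,\ |h|>R}\frac{\gamma|h|}{\sqrt{h^2-R^2}}\,dx .$$

For $s>0$ and a uniform angle $\varphi$, Fubini's theorem gives

$$\int_0^\infty sR^{s-1}I(R)\,dR=\frac{\mathbb E|h(X)|^s}{\mathbb E|\cos\varphi|^s}.\tag{D1}$$

Suppose that $I$ is nonincreasing. Then (D1) gives $I(\infty)=0$ and, on letting $s\to0$, $I(0+)=1$. So $I$ is the tail function of a random radius $\varrho$. By (D1), $|\varrho\cos\varphi|$ and $|h(X)|$ have the same Mellin transform. Both $\varrho\cos\varphi$ and $h(X)$ are symmetric, so $w=\varrho e^{i\varphi}$ proves the lemma.

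It remains to show that $I$ is nonincreasing. Call the components of $\{x>0:|h|>R\}$ *bands*. For $0<R<R_{k+1}$, let

$$G_k(R)=\sum_{\text{bands beyond }z_k}\text{f.p.}\!\int\frac{\gamma|h|}{(h^2-R^2)^{3/2}}\,dx .$$

The finite part (f.p.) is half the contour integral around the band. It therefore permits differentiation in $R$, and exact derivatives integrate to zero.

For $R_k<R<R_{k+1}$ we have $I'=2RG_k$. At each critical value a band disappears, and $I$ can only jump downwards. It thus suffices to prove

$$G_k(R)\le0\qquad(0<R<R_{k+1}).\tag{D2}$$

### 2. Bands in $x\ge1$

Take $h>0$ on the band, as the other sign is equivalent. Put $W=h^2-R^2$, $P=h'^2/N$ and $Q=W+P$. Then $Q>0$ on the closed band, $Q'=2xP$, and

$$\frac{\gamma h}{W^{3/2}}=-\Big(\frac{\gamma h'}{NQ\sqrt W}\Big)'-\frac{2x\gamma Ph'}{NQ^2\sqrt W}.$$

Define

$$A=\int_R^h\frac{ds}{\sqrt{s^2-R^2}},\qquad B=\int_R^h\sqrt{s^2-R^2}\,ds,\qquad\Psi=\frac{AQ-B}{Q^2}.$$

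Here $B=R^2\int_0^A\sinh^2s\,ds$, so convexity gives $2B\le AW\le AQ$. Also, $\Psi$ vanishes at the finite endpoints of the band, and

$$\Psi'=\frac{Ph'}{Q^2\sqrt W}-\frac{2xP(AQ-2B)}{Q^3}.$$

After one integration by parts, the contribution of the band to $G_k$ is

$$-\frac2N\int\gamma\Big[(x^2-1)\Psi+\frac{2x^2P(AQ-2B)}{Q^3}\Big]dx .$$

This is nonpositive if the band lies in $x\ge1$. Thus (D2) holds when $z_k\ge1$. It also holds when $R^2\ge\Lambda\equiv S(1)$, since $h^2\le\Lambda$ on $[0,1]$.

### 3. A contour representation

For complex $x=\xi+i\zeta$, let

$$f(x)=-\gamma(x)\,h^{-2}\big(1-R^2/h^2\big)^{-3/2},$$

with the principal branch. This is analytic wherever $h\notin[-R,R]$. Its boundary values on the real axis are negative on the bands, and purely imaginary between them. Hence

$$-G_k(R)=\operatorname{Re}\int_{z_k}^\infty f\,dx,\tag{D3}$$

where the path passes just above the band edges.

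### 4. The case $0<z_k<1$ and $R^2<\Lambda$

Write $z=z_k$. The function $\sqrt\gamma\,h$ solves

$$\psi''+(N+\tfrac12-\tfrac14x^2)\psi=0.\tag{D4}$$

Sturm comparison gives $z\ge\pi/\sqrt{N+1/2}$, so this case arises only for $N\ge11$. Since $S'\le2xS$ for $x\geq0$,

$$\Lambda\le e\sqrt{\frac2{\pi(N-1)}}<0.69,\qquad \frac z\Lambda>1.35 .$$

Mehler's formula gives

$$\sum_ns^n|h_n(\xi+i\zeta)|^2=e^{s\zeta^2/(1-s)}\sum_ns^nh_n(\xi)^2 .$$

All Taylor coefficients on the right are nonnegative. Keeping only $h_0^2=1$ yields

$$|h(\xi+i\zeta)|^2\ge\sum_{j=1}^N\binom{N-1}{j-1}\frac{\zeta^{2j}}{j!}.\tag{D5}$$

For $N\ge11$, the terms $j\le4$ show that (D5) is at least $18.5$ at $\zeta=1$. The terms $j=3,4$ show that it is at least $19N$ at $\zeta=3/2$.

We move the path in (D3) so that it runs vertically from $z$ to $z+3i/2$, and then horizontally.

*Vertical segment.* Let $Y=|h(z+i\zeta)|$, which increases with $\zeta$ because all zeros of $h$ are real. Let $T=\operatorname{Re}(h'\bar h)$. The differential equation for $h$ gives

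$$\frac d{d\zeta}\big(|h'|^2-NY^2\big)=-2\zeta|h'|^2,\qquad\frac{dT}{d\zeta}=-\zeta T+\frac z2\frac{dY^2}{d\zeta}.$$

Integrating from $\zeta=0$, we obtain

$$|h'|^2\le N(\Lambda+Y^2),\qquad0\le T\le zY^2/2 .$$

Since $d\arg h/d\zeta=T/Y^2$, we can write $h=\pm iYe^{i\vartheta}$ with $0\le\vartheta\le z\zeta/2<\pi/4$. The argument of $f/\gamma$ then lies in $[-2\vartheta,\vartheta]$, while that of $\gamma$ is $-z\zeta$. Therefore

$$f=|f|e^{-i\alpha},\qquad z\zeta/2\le\alpha\le2z\zeta<\pi .$$

It follows that $\operatorname{Re}(f\,dx)=|f|\sin\alpha\,d\zeta\ge0$ along the whole segment.

For $\zeta\le1$ we have

$$\sin\alpha\ge\sin(z\zeta/2)\ge0.479\,z\zeta,\qquad|f|\ge\frac{\gamma(z)Y}{(\Lambda+Y^2)^{3/2}}.$$

Set $Y=\sqrt\Lambda\sinh s$. The bound on $|h'|$ gives $ds\le\sqrt N\,d\zeta$, and (D5) gives $s>2$ at $\zeta=1$. The vertical segment therefore contributes at least

$$\frac{0.479\,z\,\gamma(z)}{N\Lambda}\int_0^2\frac{s\sinh s}{\cosh^3s}\,ds>\frac{0.26\,\gamma(z)}N,$$

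since the integral equals $\frac12\tanh2-\operatorname{sech}^22>0.411$.

*Horizontal segment.* Here $|h|^2\ge19N\ge209$, so $|1-R^2/h^2|^{-3/2}<1.01$. Also $\int_z^\infty\gamma\,d\xi\le\sqrt{\pi/2}\,\gamma(z)$. The modulus of this contribution is at most

$$\frac{1.01\,e^{9/8}\sqrt{\pi/2}}{19N}\,\gamma(z)<\frac{0.21\,\gamma(z)}N .$$

*Validity of the deformation.* Any point with $h\in[-R,R]$ is joined within that set to a zero of $h$, which is real. Such a connection cannot cross the vertical segment, where $h$ is not real, or the horizontal one, where $|h|>R$. Starting inside the half-strip, it would have to meet $[z,\infty)$ at a critical point with $|h|\le R$. There is no such point, because $R<R_{k+1}$. Hence $f$ is analytic in the half-strip.

The two estimates now give $-G_k>0$.

### 5. The case $k=0$

For $R<R_1$, all solutions of $h\in[-R,R]$ are real, so $f$ is analytic in the upper half-plane. With $Y=|h(i\zeta)|$,

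$$f(i\zeta)=\gamma(0)\,e^{\zeta^2/2}\,Y(Y^2+R^2)^{-3/2}>0,$$

and this tends to infinity with $\zeta$.

Interlacing gives $z_1\le\sqrt3$. From $h(x)=h'(0)\,x\prod_{j\ge1}(1-x^2/z_j^2)$ we then obtain $R_1\le\frac23|h'(0)|$. At $\zeta=1$ the same product gives $Y\ge\frac43|h'(0)|\ge2R$ and $d\ln Y/d\zeta\ge3/2$. At that point

$$\frac{d\ln f}{d\zeta}=1+\frac{d\ln Y}{d\zeta}\Big(1-\frac{3Y^2}{Y^2+R^2}\Big)\le1-\frac32\cdot\frac75<0 .$$

So $f(i\zeta)$ has a local minimum at some $\zeta_*>1$.

From $i\zeta_*$, a steepest-descent path enters the first quadrant, and on it $f$ is positive and decreasing. We continue it through any further saddle points. It cannot return to the imaginary axis, since $f$ would then be real on the boundary of a bounded region, and hence constant. It can reach the real axis only at a zero $z_l>0$. Otherwise it goes to infinity. In that case the constant phase of $f$ keeps $\xi\zeta$ bounded, and the boundedness of $f$ then forces $\xi\to\infty$ and $\zeta\to0$.

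In either case, integration by parts along the path gives

$$\operatorname{Re}\int f\,dx=\int f\,d\xi=\int\xi\,(-df)\ge0 .$$

The segment from $0$ to $i\zeta_*$ contributes nothing to the real part. Thus either $-G_0\ge0$ directly, or $-G_0\ge-G_l\ge0$ by parts 2 and 4. This completes the proof of (D2). $\square$

## Appendix E: Proof of inequality (12)

Let $N\ge3$ be odd and write $w=u+iv$. Gaussian integration by parts gives $\mathbb E[hF(h)]=\mathbb E[h_{N-1}^2F'(h)]$. Comparing this with (C1), we find

$$\tau(u)\equiv\mathbb E[v^2|u]=\mathbb E[h_{N-1}(X)^2\,|\,h(X)=u].$$

In the model of Section VI, $\operatorname{Var}(w|x)=\tau(h(x))$.

We may discard the finitely many $x$ for which $h(x)$ is zero or a critical value. Let $x_1<\dots<x_r$ be the positive solutions of $|h|=|h(x)|$. Then $r\le N$, $|x|$ is one of them, and

$$\tau=\frac{\sum_i\gamma(x_i)|h'(x_i)|}{N\sum_i\gamma(x_i)/|h'(x_i)|}.$$

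If $r=1$, then $\tau=h_{N-1}(x)^2\le D(x)$.

Suppose that $r>1$. We have $h'^2\le NS$, and $(\gamma^2S)'=-2x\gamma^2h^2\le0$ for $x\ge0$. Each term of the upper sum is therefore at most $\gamma(x_1)\sqrt{NS(x_1)}$. Keeping only the first term of the lower sum gives

$$\tau\le NS(x_1).$$

Since $r>1$, the point $x_1$ lies below the largest zero of $h_{N-1}$. By Laguerre's bound [17, Sec. 6.2], the zeros of $He_n$ are at most $2(n-1)/\sqrt{n+2}$. Hence $x_1\le2(N-2)/\sqrt N$. The Christoffel-Darboux formula reads

$$Z(x)\equiv\sum_{k<N}h_k(x)^2=NS-xhh' .$$

With $|hh'|\le\sqrt NS/2$, it gives $Z(x_1)\ge2S(x_1)$. Moreover, $Z=1+S_2+S_4+\dots+S_{N-1}$ increases with $|x|$. Therefore $\tau\le NZ(x)/2$.

For $t\ge1$ we have $D\ge N(Z-1)$, so (12) follows if $Z\ge2-4/N$. This holds because $Z(0)$ equals $3/2$ for $N=3$, equals $15/8$ for $N=5$, and exceeds $2$ for $N\ge7$. $\square$

## Appendix F: Proofs of Results (3c) and (4)

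### 1. The bound $\kappa_N>2$ for even $N$

Let $\psi=\sqrt\gamma\,h$ and let $z>0$ be a zero. The coefficient in (D4) is smaller at $z+s$ than at $z-s$. Sturm comparison therefore gives $|\psi(z+s)|>|\psi(z-s)|$ until $z-s$ reaches the preceding zero.

The integrals of $\psi^2$ over successive lobes thus increase outwards. For even $N$ the two outermost lobes are positive. Pairing lobes from the outside gives $\int\psi^2\operatorname{sgn}\psi\,dx>0$, which is $\mathbb Eh_+^2>1/2$.

### 2. A model for all phases

Let $N\ge3$ and $Nt\ge3$, and put $\omega=\sqrt{1+x^2/N}$. Apply the Cauchy-Schwarz inequality to $\sqrt Nh=xh_{N-1}-\sqrt{N-1}\,h_{N-2}$, using the two highest terms of (10). This gives

$$h^2\le D\Big[\frac{x^2}{N^2t}+\frac2{N^2t^2}\Big]\le\frac{D\omega^2}3 .$$

Define

$$\delta=\frac\pi{2\omega},\qquad H=\frac{|h|\,\delta}{\sin\delta},\qquad r=\max(H,4),\qquad p=\frac Hr .$$

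The series for $(\delta/\sin\delta)^2$ has positive coefficients, so $(\delta/\sin\delta)^2-1\le(\pi^2/4-1)/\omega^2$. Hence

$$H\le\pi|h|/2,\qquad H^2-h^2\le D/2 .$$

Choose $x'$ with density $2\omega p\gamma$, and set $w=r(x')e^{i\varphi}$ with $\varphi$ uniform. Since $p\le\pi|h|/8$, this uses a total probability of at most $\frac\pi4\sqrt{1+1/N}<1$. With the remaining probability set $w=0$.

If $w\ne0$ and $w\operatorname{sgn}h(x')$ lies within an angle $\delta(x')$ of the positive real axis, Alice announces $x'$. This event has density $p\gamma$. Otherwise she draws $x$ independently, with density proportional to $(1-p)\gamma$. Her outcome is therefore Gaussian.

The first branch contributes $pr\,(\sin\delta/\delta)\operatorname{sgn}h=h$ to $\mathbb E[w|x]$. The second contributes zero, because $\mathbb Ew=\mathbb Eh=0$.

The first branch contributes $pr^2=Hr\le H^2+4$ to $\mathbb E[|w|^2|x]$. Using $\mathbb E\omega^2\le4/3$ and $\mathbb E[\omega^2h^2]=3+1/N\le10/3$, we also have

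$$\mathbb E|w|^2\le\frac{\pi^2}2\sqrt{\frac{10}3}+8\sqrt{\frac43}<19 .$$

Since $\mathbb Ep\le\pi/8<0.4$, the second branch contributes at most $19/0.6<32$. Altogether,

$$\operatorname{Var}(w|x)\le D(x)/2+36 .\tag{F1}$$

### 3. Completion of the proofs

Suppose that $K\ge40$. Then $40\eta_a^N\le2-\eta_a^N$, so $e^{Nt}\ge\eta_a^{-N}\ge20.5$ and $Nt>3$. Lemma (1) applies by (F1) and $\mathbb E|w|^2<19$. This proves Result (3c) for $N\ge3$. The cases $N=1,2$ follow from Results (3a) and (3b).

Under the hypothesis of Result (4), we have $Nt\ge e(\ell+1)>3$ and $\ell+1<N$. For $j=\ell$ and $j=\ell+1$,

$$\binom Njt^j\ge(Nt/j)^j\ge e^\ell .$$

Therefore, for all $x$,

$$D(x)\ge e^\ell S_{N-\ell}(x)\ge\frac{e^\ell}{\sqrt{2N}}\ge72 .$$

Now (F1) gives $\operatorname{Var}(w|x)\le D(x)$. Lemma (1) applies to every homodyne setting, whatever the value of $K$. $\square$
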